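\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\M}{\mathsf M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[The optimal exponent and an exact shrinking target criterion]{Affine mappings of translation surfaces:\\ the optimal exponent and an exact shrinking target criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

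\begin{document}

\begin{abstract}
We prove that the Diophantine approximation exponent of any non-elementary group of affine homeomorphisms of a translation surface equals its critical exponent, at every target point. In particular the exponent of every lattice surface is $1$; Judge and Southerland had shown that it lies in $(0,1]$. For lattice surfaces we also give an exact zero-one criterion, valid for every non-periodic target and every non-increasing rate, and we treat periodic targets separately. The classical form of Khintchine's theorem holds at a point if and only if that point is not approximated super-exponentially well by finite orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed connected translation surface of genus at least two, with area measure $\mu$ and flat distance $d$. Let $\A$ be its group of orientation-preserving affine homeomorphisms. The derivative $D:\A\to G:=SL_2(\R)$ has finite kernel and discrete image $\Gamma$, the Veech group. Put $\|g\|=\sqrt{\tr(g^tg)}$ and $\|\phi\|=\|D\phi\|$. For a subgroup $H\subset\A$, a point $y\in X$ and a non-increasing function $\psi:[1,\infty)\to(0,\infty)$, we study the set
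$$
W_H(y,\psi):=\{x\in X:\ d(\phi x,y)\le\psi(\|\phi\|)\text{ for infinitely many }\phi\in H\}.
$$
We omit the subscript when $H=\A$.

When $\Gamma$ is a lattice, Judge and Southerland \cite{JS} consider the threshold $\alpha_\omega$ of the exponents $\alpha$ for which $x\in W(y,t^{-\alpha})$ for almost every $(x,y)$. They prove that $0<\beta_\omega\le\alpha_\omega\le1$, where $\beta_\omega$ is the spectral gap of $G$ acting on $Y_\omega=(G\times X)/\A$. Our first result determines the exponent and needs no lattice hypothesis. The \emph{critical exponent} $\delta(H)$ is the abscissa of convergence of $\sum_{\phi\in H}\|\phi\|^{-2s}$.

\begin{thm}\label{thm:exponent}
Let $H\subset\A$ be a subgroup such that $DH$ is non-elementary. For every $y\in X$, the set $W_H(y,t^{-\alpha})$ has full measure if $0<\alpha<\delta(H)$, and measure zero if $\alpha>\delta(H)$.
\end{thm}

\begin{coro}\label{cor:one}
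If $\Gamma$ is a lattice, then $\alpha_\omega=1$.
\end{coro}

The value $1$ was found for the torus by Ghosh, Gorodnik and Nevo \cite{GGN}. Finkelshtein \cite{Fi} proved Theorem \ref{thm:exponent} for the torus, and Southerland \cite{Sou} extended his estimates to regular square-tiled surfaces. The examples of Matheus and Weitze-Schmith\"usen \cite{MWS} have $\beta_\omega$ arbitrarily small. Hence there are surfaces with $\alpha_\omega\ne\beta_\omega$, which answers \cite[Question 1.5]{JS}.

Now let $\Gamma$ be a lattice and let $\psi$ be arbitrary. For $n\ge1$ put
$$
B_n:=B(y,\psi(2^n)),\qquad \ell_n:=2^n\psi(2^n),
$$
where all balls are closed. By analogy with Khintchine's theorem, one expects $W(y,\psi)$ to have full measure exactly when $\sum\ell_n^2=\infty$. The obstruction comes from the \emph{periodic points}, those $z$ whose orbit $\A z$ is finite. Call a set $J$ of positive integers \emph{admissible} if no point $z$ lies in more than $|\A z|$ of the balls $B_n$, $n\in J$, counted with multiplicity. Define
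$$
S(y,\psi):=\sup_{J\text{ admissible}}\ \sum_{n\in J}\ell_n^2 .
$$

\begin{thm}\label{thm:criterion}
Suppose that $\Gamma$ is a lattice. Let $y\in X$ and let $\psi$ be non-increasing.
\begin{enumerate}
\item If $S(y,\psi)=\infty$, then $W(y,\psi)$ has full measure.
\item If $S(y,\psi)<\infty$ and $y$ is not periodic, then $W(y,\psi)$ has measure zero.
\item If $S(y,\psi)<\infty$ and $y$ is periodic, then $\mu(W(y,\psi))$ is comparable to $\min(1,\limsup\ell_n^2)$, with constants independent of $\psi$.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:khintchine}
Suppose that $\Gamma$ is a lattice. For $y\in X$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every non-increasing $\psi$, the set $W(y,\psi)$ has zero or full measure according as $\int_1^\infty t\,\psi(t)^2\,dt$ converges or diverges.
\item There is $C$ such that $d(y,z)\ge e^{-C|\A z|}$ for every periodic point $z$.
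\end{enumerate}
\end{coro}

If the surface is not arithmetic, then (ii) excludes only the finitely many periodic points. If it is arithmetic, then (ii) excludes a set of Hausdorff dimension zero.

The proofs rest on the fact that an affine image of a small ball is a thin tube, and that tubes with different directions overlap little. We exploit this through a second moment, as C\'ordoba \cite{Co} did for the planar Kakeya problem. This gives Theorem \ref{thm:exponent} with no spectral input. For Theorem \ref{thm:criterion} we must also control the positions of the tubes, and so we show that the orbit of $y$ does not concentrate in small balls. Here we use the theorem of \cite{JS} that $\beta_\omega>0$, but the size of $\beta_\omega$ is irrelevant.

\subsection{Periodic points of the affine group}
Gutkin, Hubert and Schmidt \cite{GHS} showed that a non-arithmetic lattice surface has finitely many periodic points. Lehnert \cite{Le} showed that certain infinite orbits in genus two have non-amenable Schreier graphs. Solan \cite{Sol} proved a uniform gap below $1$ for the critical exponents of non-lattice Veech groups of given genus, by ruling out invariant measures on a projective bundle. We need a statement of the same kind, Proposition \ref{prop:mean}, and we prove it directly.

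\subsection{Zero-one laws and homogeneous dynamics}
For circle rotations, Kurzweil \cite{Ku} characterized the angles that satisfy a Khintchine dichotomy, and Fuchs and Kim \cite{FK} found the exact criterion for every angle. Corollary \ref{cor:khintchine} and Theorem \ref{thm:criterion} are analogous to these results. For convex cocompact groups acting on the torus, \cite[Theorem B]{Fi} locates the critical rate up to a power of the logarithm. We do not obtain an exact criterion for such groups here.

Our non-concentration argument has three steps: a closing lemma, an increase of dimension, and a spectral gap. This scheme is taken from effective homogeneous dynamics; see Lindenstrauss and Mohammadi \cite{LM}. For the torus, Proposition \ref{prop:arith} is a weak relative of the equidistribution theorems of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and of Str\"ombergsson \cite{St}.

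\subsection{Organization}
Section \ref{sec:count} contains counting lemmas and Section \ref{sec:flat} contains the flat geometry. Section \ref{sec:gap} supplies three spectral gaps, which Section \ref{sec:orbits} turns into non-concentration estimates. Section \ref{sec:moment} bounds the second moment, and Section \ref{sec:proofs} proves the results above. Theorem \ref{thm:exponent} uses only Lemmas \ref{lem:count}, \ref{lem:linear} and \ref{lem:tubes}. Appendix \ref{app} recalls how a spectral gap gives a counting bound.

\section{Counting in discrete groups}\label{sec:count}

We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ for $a\ll b\ll a$. Constants may depend on the surface and, from \S\ref{sec:orbits} on, on $y$. The letter $\kappa\in(0,1)$ denotes a constant that may decrease from line to line. Let $\vol$ be Haar measure on $G$. We write $G_T$, $\Gamma_T$, $\A_T$ for the sets of elements of norm at most $T$, and $\phi v$ for $D\phi\,v$ when $v\in\R^2$. Note that $\|g^{-1}\|=\|g\|$ and that $\phi$ is $\|\phi\|$-Lipschitz.

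\begin{lem}\label{lem:count}
Let $\Gamma$ be any discrete subgroup of $G$. Uniformly in $h\in G$, $v\neq0$ and $T,T',\rho>0$,
\begin{enumerate}[\rm(a)]
\item $\#\{\gamma\in\Gamma:\|h\gamma\|\le T\}\ll T^2$,
\item $\#\{\gamma\in\Gamma_T:|\gamma v|\le\rho\}\ll T\rho/|v|$,
\item $\#\{\gamma\in\Gamma_T:\|\gamma h\|\le T'\}\ll TT'/\|h\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the columns of $g$ as $u$ and $u^\perp/|u|^2+su$. Haar measure is $du\,ds$, and $|s|\le T/|u|$ on $G_T$. Hence $\vol\{g\in G_T:|gv|\le\rho\}\ll T\rho/|v|$, and $\vol(G_T)\ll T^2$. For a small neighborhood $U$ of the identity, the sets $h\gamma U$ are pairwise disjoint, and so are the sets $U\gamma$. This gives (a) and (b). For (c), apply (b) to the longer column of $h$.
\end{proof}

\begin{lem}\label{lem:linear}
\begin{enumerate}[\rm(a)]
\item If $T_1,T_2\ge1$, then $G_{T_1T_2}\subset G_{2T_1}G_{2T_2}$.
\item Let $R\le R'$. Suppose that $\|g\|\ll R$, $\|g'\|\ll R'$, $gv=g'v'\ne0$, $|gv|\gg R|v|$ and $|g'v'|\gg R'|v'|$. Then $\|g^{-1}g'\|\ll R'/R$.
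\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the polar decomposition. For (b), rotate so that $gv$ is horizontal. The columns of $g^{-1}$ then have lengths $O(1/R)$ and $O(R)$, so $g^{-1}\operatorname{diag}(R,1/R)$ is bounded. The same holds for $g'$ and $R'$.
\end{proof}

Suppose now that the Veech group $\Gamma$ is a lattice. It is non-uniform \cite{Ve}, and $|\Gamma_T|\asymp T^2$ for large $T$. Put $u_w(v)=v+(w\wedge v)w$. Call $w\ne0$ a \emph{cusp vector} if $u_w$ generates the stabilizer of $w$ in $\Gamma$. We use two standard facts of reduction theory.
\begin{itemize}
\item The cusp vectors form finitely many orbits $\Gamma w_i$. Each $w\in\Gamma w_i$ equals $\gamma_ww_i$ for some $\gamma_w\in\Gamma$ with $\|\gamma_w\|\ll|w|$. Thus $|w|\gg1$, and $O(L^2)$ cusp vectors have length at most $L$.
\item For every $g\in G$ there is a cusp vector $w$ with $|gw|\ll1$.
\end{itemize}
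The next lemma is a substitute for Lemma \ref{lem:linear}(a) inside $\A$.

\begin{lem}\label{lem:factor}
Suppose that $\Gamma$ is a lattice. There is $C_0\ge1$ such that for each $t\ge1$ there are sets $\Pc_j\subset\A_{C_02^jt}$, $j\ge0$, with $|\Pc_j|\ll2^jt^2$ and
$$
\A_T\subset\bigcup_{j\ge0}\Pc_j\,\A_{T_j}\quad\text{for all }T\ge t,\qquad\text{where }T_j:=\frac{C_0T}{2^jt}.
$$
In particular, the $j$th set in this union has $O(2^{-j}T^2)$ elements.
\end{lem}

\begin{proof}
Since $\ker D$ is finite, we may work in $\Gamma$. Write $\gamma\in\Gamma_T$ as $gg'$ with $\|g\|\le2t$ and $\|g'\|\le2T/t$. Choose a cusp vector $w\in\Gamma w_i$ with $|g^{-1}w|\ll1$, and put $w'=\gamma^{-1}w$. Then $|w|\le Ct$ and $|w'|\le CT/t$ for a constant $C$. The element $\gamma_w^{-1}\gamma\gamma_{w'}$ fixes $w_i$, so $\gamma=\gamma_wu_{w_i}^k\gamma_{w'}^{-1}$ for some $k\in\Z$. That is,
$$
\gamma v=\gamma_w\gamma_{w'}^{-1}v+k(w'\wedge v)w .
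$$
It follows that $(1+|k|)|w||w'|\ll T$.

Let $\Pc_j$ consist of all $\gamma_wu_{w_i}^k$ with $|w|\le Ct$ and $(1+|k|)|w|\le C2^jt$. These have norm $O(2^jt)$, and their number is $\ll\sum_{|w|\le Ct}2^jt/|w|\ll2^jt^2$. For the least $j\ge 0$ with $(1+|k|)|w|\le C2^jt$, we have $\|\gamma_{w'}\|\ll|w'|\ll T/(2^jt)$.
\end{proof}

\section{Tubes and segments on a translation surface}\label{sec:flat}

A ball of radius $r\le1$ in $X$ has area $\asymp r^2$. The first lemma holds on every translation surface.

\begin{lem}\label{lem:tubes}
Let $B,B'$ be balls of radii $r,r'\le1$, and let $\phi,\phi'\in\A$.
\begin{enumerate}[\rm(a)]
\item For $\rho>0$, the set $\phi B$ is covered by $O(1+r\|\phi\|/\rho+r^2/\rho^2)$ sets of diameter at most $\rho$.
\item $\displaystyle\mu(\phi B\cap\phi'B')\ll(1+r\|\phi\|)(1+r'\|\phi'\|)\,\frac{rr'}{\|\phi^{-1}\phi'\|}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a subdivision of $X$ into finitely many embedded Euclidean triangles $\Delta$. Each $B\cap\Delta$ lies in a square of side $O(r)$ whose sides are parallel to the singular directions of $D\phi$. The matrix $D\phi$ maps this square to a rectangle with sides $O(r\|\phi\|)$ and $O(r/\|\phi\|)$. Cut the rectangle into rectangles of diameter at most $\rho$, and cut the part of $\Delta$ in the square accordingly. The pieces are convex, so their images under $\phi$ have diameter at most $\rho$. This proves (a).

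For (b), take $\rho$ to be a small constant. If a piece covering $\phi B$ meets a piece covering $\phi'B'$, then both lie in a disc of $X$ on which $\omega$ has a boundedly many-to-one primitive. The primitive maps them into translates of $D\phi\,B(0,Cr)$ and $D\phi'B(0,Cr')$. After applying $D\phi^{-1}$, the first set is a disc of radius $Cr$ and the second lies in a strip of width $O(r'/\|\phi^{-1}\phi'\|)$. Now sum over pairs of pieces.
\end{proof}

A \emph{segment} is a straight path with no zero of $\omega$ in its interior. We need a form of Masur's quadratic bound \cite{Mas} that is uniform in the endpoints.

\begin{lem}\label{lem:segments}
Suppose that $\Gamma$ is a lattice. For all $x,x'\in X$ and $L\ge1$, there are $O(L^2)$ segments from $x$ to $x'$ of length at most $L$.
\end{lem}

\begin{proof}
In the direction of a cusp vector $w$, the surface decomposes into cylinders \cite{Ve}. There are finitely many such decompositions up to $\A$. So there are $O(1)$ cylinders and boundary saddle connections, and the cylinders have circumference $\asymp|w|$ and height greater than $c/|w|$ for a constant $c>0$.

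Let a segment have holonomy $v$ with $|v|\le L$. Let $g\in G$ contract the direction of $v$ by the factor $CL$ and expand the perpendicular direction, where $C$ is a large constant. A cusp vector with $|gw|\ll1$ satisfies $|w|\ll L$ and $|v\wedge w|\le c$. We claim that for fixed $w$ there are $O(1+L/|w|)$ such segments. Summing over $w$ then proves the lemma.

The claim is clear for segments parallel to $w$. For a segment whose interior lies in one cylinder, it follows by lifting to the strip that covers the cylinder. Any other segment crosses exactly one boundary saddle connection, since its displacement transverse to $w$ is less than every height. Glue the strips covering the two adjacent cylinders along one lift of this saddle connection. The endpoint farther from the common boundary line has $O(1+L/|w|)$ possible lifts. Given that lift, the other endpoint lies in an interval at most twice as long as the saddle connection, so it has $O(1)$ possible lifts.
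\end{proof}

\begin{lem}\label{lem:twopoint}
Suppose that $\Gamma$ is a lattice. For $x\ne x'$ and $\epsilon>0$,
$$
\#\{\phi\in\A_T:d(\phi x,\phi x')\le\epsilon\}\ll T^2\epsilon^2+\frac{T\epsilon}{d(x,x')}.
$$
\end{lem}

\begin{proof}
We may assume that $\epsilon$ is less than the length of every saddle connection. A shortest path from $\phi x$ to $\phi x'$ then consists of at most two segments. Pulling back by $\phi$, we find a segment with endpoints in $\{x,x'\}\cup\omega^{-1}(0)$ whose holonomy $v$ satisfies $d(x,x')/2\le|v|\le T\epsilon$ and $|\phi v|\le\epsilon$. By Lemma \ref{lem:count}(b), each such segment accounts for $O(T\epsilon/|v|)$ elements $\phi$. By Lemma \ref{lem:segments}, the sum of $1/|v|$ over these segments is $O(1/d(x,x')+T\epsilon)$.
\end{proof}

\section{Three spectral gaps}\label{sec:gap}

In Sections \ref{sec:gap}--\ref{sec:moment}, $\Gamma$ is a lattice. There is a real number field $K$ with $K=\Q(\tr\gamma)$ for every hyperbolic $\gamma\in\Gamma$, and there is a basis of $\R^2$ in which all saddle connections have holonomy in $K^2$; see \cite[Appendix]{KS} and \cite[\S9]{Mc}. In this basis $\Gamma\subset SL_2(K)$. A path of length at most $L$ between zeros, where $L\ge1$, is homotopic to a chain of $O(L)$ edges of a fixed triangulation by saddle connections. Therefore:
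\begin{equation}\label{eq:height}
\text{its holonomy lies in $K^2$, has bounded denominator, and has all Galois conjugates $O(L)$.}
\end{equation}
For each $x\in X$ choose a path of bounded length from a zero to $x$, and let $a(x)$ be its holonomy. Then \eqref{eq:height} applies to $a(\phi x)-\phi\,a(x)$ with $L\ll\|\phi\|$. So the countable set $X_K:=\{x:a(x)\in K^2\}$ is $\A$-invariant. It contains the periodic points, because each of them is fixed by a hyperbolic element.

The surface is \emph{arithmetic} if $K=\Q$. In that case the holonomies of saddle connections generate a lattice $\Lambda$, and $a$ induces a branched covering $p:X\to\Tbb:=\R^2/\Lambda$ with $p\circ\phi=D\phi\circ p$ (compare \cite{GJ}). The group $\Gamma$ lies in $\hG:=SL(\Lambda)\cong SL_2(\Z)$. There are $\asymp q^2$ points of order $q$ in $\Tbb$, and $\hG$ permutes them transitively.

\begin{prop}\label{prop:mean}
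Suppose that $K\ne\Q$. Every $\A$-invariant finitely additive probability measure $\mm$ defined on all subsets of $X_K$ gives positive mass to some point. Consequently the set $P$ of periodic points is finite, and $\ell^2(X_K\setminus P)$ has no almost invariant vectors.
\end{prop}

\begin{proof}
Infinitely many finite orbits, or almost invariant vectors in $\ell^2(X_K\setminus P)$, would give in the limit an invariant $\mm$ that vanishes on points. So it suffices to rule out such an $\mm$. Fix an embedding $\sigma:K\to\Cbb$ other than the inclusion. Let $\bar\mm$ be the invariant Borel probability measure on $X$ obtained by integrating continuous functions against $\mm$.

\emph{Step 1: two limits.} Let $\varrho$ be $D$ or its conjugate $D^\sigma$. The image of $\varrho$ contains unipotents with distinct fixed points, so it preserves no nonzero finite measure on $\mathbb P^1(\Cbb)$. Suppose that $E_1\supset E_2\supset\cdots$ are subsets of $X_K$ and that, for all $\phi$ and $k$, we have $\phi E_l\subset E_k$ for large $l$. Suppose also that $f:E_1\to\mathbb P^1(\Cbb)$ satisfies
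$$
\lim_{l\to\infty}\ \sup_{x\in E_l}\operatorname{dist}\big(f(\phi x),\varrho(\phi)f(x)\big)=0\qquad\text{for each }\phi .
$$
Then $F\mapsto\lim_k\int_{E_k}F\circ f\,d\mm$ is a $\varrho$-invariant measure on $\mathbb P^1(\Cbb)$. Hence $\mm(E_k)\to0$.

First take $E_k=\{|a(x)^\sigma|>k\}$ and $f(x)=[a(x)^\sigma]$. The hypotheses hold by \eqref{eq:height}, so
\begin{equation}\label{eq:tight}
\mm\{x:|a(x)^\sigma|>k\}\to0 .
\end{equation}
Next take the $E_k$ to be shrinking punctured neighborhoods of a finite orbit, and $f(x)$ the direction from the orbit to $x$. Since $\mm$ vanishes on points, the orbit is $\bar\mm$-null. Thus $\bar\mm$ has no atoms. It follows that every segment is $\bar\mm$-null, because it has infinitely many pairwise non-parallel images.

\emph{Step 2: heights in a cylinder.} Consider a cylinder in a cusp direction, with core holonomy $e\in K^2$. Let $t(x)\in(0,1)$ be the relative height of $x$ in it; this lies in $K$ when $x\in X_K$. Some multitwist $\tau\in\A$ slides each point $x$ of the cylinder along its closed leaf by $N t(x)e$, where $N$ is a nonzero integer. Hence \eqref{eq:height} applies, with $L\ll1$, to
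$$
a(\tau^nx)-a(x)-\big(nNt(x)-\lfloor nNt(x)\rfloor\big)e .
$$
Applying $\sigma$ gives
$$
a(\tau^nx)^\sigma-a(x)^\sigma=nN\big(t(x)^\sigma-t(x)\big)e^\sigma+O(1).
$$
Fix $\epsilon,k>0$ and take $n$ large. If $|t(x)^\sigma-t(x)|>\epsilon$, then $|a(x)^\sigma|$ or $|a(\tau^nx)^\sigma|$ exceeds $k$. By invariance and \eqref{eq:tight},
\begin{equation}\label{eq:fixedheight}
\mm\{x:|t(x)^\sigma-t(x)|>\epsilon\}=0 .
\end{equation}

\emph{Step 3: three cylinders.} By Step 1, some $x_0$ in the support of $\bar\mm$ lies on no saddle connection. It is then interior to a cylinder in every cusp direction. Fix two such cylinders, with height functions $t_1,t_2$. Near $x_0$, the height function of any third one is $t_3=b_0+b_1t_1+b_2t_2$ with $b_i\in K$.

Suppose that $b_1,b_2$ always lie in the proper subfield $K_0$ fixed by $\sigma$. Then in the coordinates $(dt_1,dt_2)$ all cusp directions are defined over $K_0$. Each $\gamma\in\Gamma$ permutes these directions, so it is a scalar multiple of a matrix over $K_0$. This gives $\tr(\gamma^2)\in K_0$, which is false for hyperbolic $\gamma$.

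So for some third cylinder the affine function
$$
F:=(b_0^\sigma-b_0)+(b_1^\sigma-b_1)t_1+(b_2^\sigma-b_2)t_2
$$
is non-constant near $x_0$. On $X_K$ it equals $(t_3^\sigma-t_3)-b_1^\sigma(t_1^\sigma-t_1)-b_2^\sigma(t_2^\sigma-t_2)$. By \eqref{eq:fixedheight}, near $x_0$ the measure $\bar\mm$ is carried by $\{F=0\}$. This set lies in a segment, contradicting Step 1.
\end{proof}

Let $U_\epsilon=\{g\in G:\|g-I\|<\epsilon\}$. This set is symmetric, and its volume is $\asymp\epsilon^3$ for $\epsilon\le1$.

\begin{prop}\label{prop:gaps}
The following hold uniformly for $T\ge1$.
\begin{enumerate}[\rm(a)]
\item For non-negative $f,f'\in L^2(X)$,
$$
T^{-2}\sum_{\phi\in\A_T}\int(f'\circ\phi)f\,d\mu\ll\|f\|_1\|f'\|_1+T^{-\kappa}\|f\|_2\|f'\|_2 .
$$
\item If $K\ne\Q$ and $x,x'\in X_K\setminus P$, then $\#\{\phi\in\A_T:\phi x=x'\}\ll T^{2-\kappa}$.
\item If $K=\Q$, $z,z'\in\Tbb$, $z$ has order $q$, $h\in G$, $\Omega\subset G_T$ and $0<\epsilon\le1$, then
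$$
\#\{\gamma\in\hG:\gamma z=z',\ h\gamma\in\Omega\}\ll q^{-2}\vol(U_\epsilon\Omega U_\epsilon)+\epsilon^{-3}\|h\|^2T^{2-\kappa}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Each part is an instance of Lemma \ref{lem:transfer}, so we only have to supply the spectral gap. For (a), the mean-zero part of $L^2(Y_\omega)$ has no almost invariant vectors by \cite[Proposition 5.8 and Theorem 5.9]{JS}.

For (b), take $f,f'$ to be indicators of points and use Proposition \ref{prop:mean}. Since $L^2_0(G/\Gamma)$ has no almost invariant vectors, induction from $\Gamma$ to $G$ preserves the absence of almost invariant vectors \cite[Chapter III, (1.11)]{Mar}.

For (c), let $\hG$ act on the points of order $q$, and again take indicators of points. The induced space is $G/\Gamma_1(q)$, and the gap is uniform in $q$ by Selberg's bound $\lambda_1\ge3/16$ \cite{Se}.
\end{proof}

\section{Non-concentration of orbits}\label{sec:orbits}

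Fix $y\in X$. For a finite measure $\nu$ on $X$ put
$$
\M_T\nu:=T^{-2}\sum_{\phi\in\A_T}\phi_*\nu,\qquad[\nu]_\rho:=\sup_{x\in X}\nu(B(x,\rho)),\qquad\Theta(T,\rho):=[\M_T\delta_y]_\rho .
$$
Note that $\Theta\ll1$. The next two lemmas show that a weak bound at one scale improves to a bound of order $\rho^2$ after further averaging.

\begin{lem}\label{lem:smooth}
Let $0<\epsilon,\rho_0\le1$, and let $\nu$ be a probability measure with $[\nu]_{\rho_0}\le\epsilon^2$. If $T\ge\epsilon^{-2}\rho_0^{-1}$, then $[\M_T\nu]_\rho\ll\rho^2+\epsilon^\kappa$ for all $\rho>0$.
\end{lem}

\begin{proof}
Partition $X$ into cells $V$ of diameter at most $\epsilon$ and area $\gg\epsilon^2$. Let $T'\ge(\epsilon\rho_0)^{-1}$. The pairs at distance at most $\rho_0$ have $\nu\times\nu$-measure at most $\epsilon^2$. Applying Cauchy--Schwarz, and then Lemma \ref{lem:twopoint} to the other pairs, we get
$$
\sum_V\big(\M_{T'}\nu(V)\big)^2\ll T'^{-2}\sum_{\phi\in\A_{T'}}(\nu\times\nu)\{d(\phi x,\phi x')\le\epsilon\}\ll\epsilon^2+\frac{\epsilon}{T'\rho_0}\ll\epsilon^2 .
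$$
So the function $f_{T'}$ that equals $\M_{T'}\nu(V)/\mu(V)$ on each cell $V$ satisfies $\|f_{T'}\|_2\ll1$.

We may assume that $\epsilon^{1/2}\le\rho\le1$. Apply Lemma \ref{lem:factor} with $t=\epsilon^{-1/4}$. The indices with $2^j>t$ contribute $O(1/t)$ to $\M_T\nu(B(x,\rho))$. For the other indices, $T_j\ge(\epsilon\rho_0)^{-1}$, and each $\tau\in\Pc_j$ maps cells to sets of diameter $O(\rho)$. So, for a suitable constant $C$, the index $j$ contributes
$$
\ll\int g_jf_{T_j}\,d\mu\ll\|g_j\|_2,\qquad\text{where }g_j:=(2^jt)^{-2}\sum_{\tau\in\Pc_j}\one_{B(x,C\rho)}\circ\tau .
$$
The bound on $|\Pc_j|$ gives $\|g_j\|_1\ll2^{-j}\rho^2$ and $\|g_j\|_2\ll2^{-j}$. Proposition \ref{prop:gaps}(a), with $f=g_j$ and $f'=\one_{B(x,C\rho)}$, now gives $\|g_j\|_2^2\ll2^{-j}(\rho^4+t^{-\kappa})$. Take square roots and sum over $j$.
\end{proof}

\begin{lem}\label{lem:upgrade}
Let $t\ge1$ and $0<\eta,\rho_0\le1$. Suppose that $\Theta(T',\rho_0)\ll\eta$ whenever $t\le T'\le t/\eta$. Then $\Theta(T,\rho)\ll\rho^2+\eta^\kappa$ for all $T\ge t\eta^{-2}\rho_0^{-1}$ and $\rho>0$.
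\end{lem}

\begin{proof}
We may assume that $\eta$ is small. Taking inverses in Lemma \ref{lem:factor} gives
$$
\M_T\delta_y\ll\sum_j\M_{T_j}\nu_j,\qquad\nu_j:=(2^jt)^{-2}\sum_{\tau\in\Pc_j}\delta_{\tau^{-1}y}.
$$
Since $\nu_j(X)\ll2^{-j}$, the terms with $\nu_j(X)\le\eta^{1/2}$ have total mass $O(\eta^{1/4})$. For any other term we have $2^j\ll\eta^{-1/2}$. Hence $[\nu_j]_{\rho_0}\ll\Theta(C_02^jt,\rho_0)\ll\eta$ and $T_j\gg\eta^{-3/2}\rho_0^{-1}$. Apply Lemma \ref{lem:smooth} to $\nu_j/\nu_j(X)$ with $\epsilon\asymp\eta^{1/4}$, and sum over $j$.
\end{proof}

\begin{prop}\label{prop:nonarith}
If $K\ne\Q$ and $y$ is not periodic, then $\Theta(T,\rho)\ll\rho^2+T^{-\kappa}$ for all $T,\rho>0$.
\end{prop}

\begin{proof}
It suffices to find $N$ such that $\Theta(T,T^{-N})\ll T^{-\kappa}$ for all large $T$. Indeed, Lemma \ref{lem:upgrade} then applies with $t=T^{1/(2N+3)}$, $\eta=t^{-\kappa}$ and $\rho_0=t^{-2N}$. So let $E$ be the set of $\phi\in\A_T$ that map $y$ into a given ball of radius $T^{-N}$.

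Suppose first that $\tr D(\phi_0^{-1}\phi)=2$ for all $\phi_0,\phi\in E$, and fix $\phi_0$. Two unipotent matrices whose quotient has trace $2$ fix a common nonzero vector. So there is a cusp vector $w$ such that every $D\phi$, $\phi\in E$, has the form $D\phi_0\,u_w^k$. Then $2T\ge\|D\phi-D\phi_0\|=|k||w||\phi_0w|\gg|k|$, and so $|E|\ll T$.

Otherwise fix $\phi_0\in E$ and $\chi_1\in\phi_0^{-1}E$ with $\tr D\chi_1\ne2$. The zeros of $\omega$ are periodic, so $\zeta(x)=a(y)+\int_y^x\omega$ is a chart near $y$. Each $\chi\in\phi_0^{-1}E$ has norm at most $T^2$ and moves $y$ by at most $2T^{1-N}$. On $B(y,T^{-3})$ it is therefore given by $\zeta\mapsto D\chi\,\zeta+c_\chi$, and \eqref{eq:height} applies to $c_\chi$ with $L\ll T^2$. It also applies to the image under $D\chi$ of the holonomy of any fixed saddle connection.

Thus the entries of $D\chi$ and $c_\chi$ are quotients of algebraic integers of $K$ whose conjugates are all at most $T^{O(1)}$, with exponents independent of $N$. This property survives a bounded number of field operations. By taking norms, a nonzero number with this property has absolute value between $T^{-O(1)}$ and $T^{O(1)}$.

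It follows that $\zeta':=(I-D\chi_1)^{-1}c_{\chi_1}\in K^2$ is within $T^{O(1)-N}$ of $\zeta(y)$. So for each $\chi\in\phi_0^{-1}E$ the vector $D\chi\,\zeta'+c_\chi-\zeta'$ has length at most $T^{O(1)-N}$, and it vanishes if $N$ is large enough. The point $y'\in X_K$ with coordinate $\zeta'$ therefore satisfies $\phi y'=\phi_0y'$ for all $\phi\in E$. Since $P$ is finite and $y\notin P$, we have $y'\notin P$ for large $T$. Proposition \ref{prop:gaps}(b) gives $|E|\ll T^{2-\kappa}$.
\end{proof}

\begin{prop}\label{prop:arith}
Let $K=\Q$ and $R\ge Q\ge1$. Suppose that no point of order at most $Q$ in $\Tbb$ lies within $Q/R$ of $p(y)$. Then $\Theta(T,\rho)\ll\rho^2+T^{-\kappa}+Q^{-\kappa}$ whenever $\rho\le Q^{1/8}T/R$.
\end{prop}

\begin{proof}
We recall Vinogradov's lemma. Suppose that, among $N$ consecutive integers $n$, at least $\theta N\ge2$ have $n\alpha$ in a given interval of $\R/\Z$ of length $\epsilon\le\theta/4$. Then $\alpha$ is within $8\epsilon/(\theta N)$ of a rational with denominator at most $2/\theta$. Indeed, two of these integers differ by some $k\le2/\theta$, and $s:=\operatorname{dist}(k\alpha,\Z)\le\epsilon$. If $s>0$, each residue class mod $k$ contains at most $(sN/k+2)(2\epsilon/s)$ of them. Hence $\theta N\le2\epsilon N+4k\epsilon/s$, which bounds $s/k$ as required.

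We claim that
\begin{equation}\label{eq:weak}
\Theta(T,\rho)\ll\rho^{1/2}+T^{-1/2}+Q^{-1/4}\qquad\text{if }\rho\le Q^{1/2}T/R .
\end{equation}
Suppose that $\eta:=\Theta(T,\rho)$ exceeds a large multiple of the right side. Write $p(y)=(y_1,y_2)$ in a basis of $\Lambda$. There are $\gg\eta T^2$ matrices in $SL_2(\Z)$ of norm $O(T)$ that map $p(y)$ into one ball of radius $\rho$. By Lemma \ref{lem:count}(b), at least half of them have first row of length $\gg\eta T$, and each such row occurs $O(1/\eta)$ times. So there are $\gg\eta^2T^2$ integer pairs $(n_1,n_2)$ of size $O(T)$ with $n_1y_1+n_2y_2$ in one interval of length $O(\rho)$.

Fix the most frequent $n_2$ and apply Vinogradov's lemma to $y_1$ with $\theta\asymp\eta^2$. Do the same for $y_2$. We obtain a point of order $O(\eta^{-4})$ within $O(\rho\eta^{-2}/T)$ of $p(y)$. This contradicts the hypothesis and proves \eqref{eq:weak}.

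If $T<RQ^{-1/4}$, then $\rho\le Q^{-1/8}$ and \eqref{eq:weak} suffices. Otherwise apply Lemma \ref{lem:upgrade} with $t=RQ^{-1/2}$, $\rho_0=Q^{-1/8}$ and $\eta=Q^{-1/16}$. Its hypothesis holds by \eqref{eq:weak}.
\end{proof}

\section{The measure of a union of tubes}\label{sec:moment}

The aim of this section is the following estimate.

\begin{prop}\label{prop:union}
For every $y\in X$ there are $c>0$ and $n_0$ with the following property. Let $J$ be a finite set of integers $n\ge n_0$, and let $B_n=B(y,r_n)$, $n\in J$, be balls with non-increasing radii. Suppose that no point $z$ lies in more than $|\A z|$ of them, and that $\sum_{n\in J}4^nr_n^2\ge1$. Then
$$
\mu\Big(\bigcup_{n\in J}\A_{2^n}B_n\Big)\ge c .
$$
\end{prop}

If $y$ is periodic, then $|J|\le|\A y|$, and the proposition follows from the next lemma.

\begin{lem}\label{lem:periodic}
If $y$ is periodic, then $\mu(\A_RB(y,r))\gg\min(1,R^2r^2)$ for all large $R$ and all $r>0$.
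\end{lem}

\begin{proof}
The stabilizer of $y$ has finite index, so it contains $\gg R^2$ elements $\phi\in\A_R$ with $\|\phi\|\gg R$. Each satisfies $|\phi e|\ll1/R$ on an arc of unit vectors $e$ of length $R^{-2}$. By Lemma \ref{lem:count}(b) these arcs have bounded overlap, so their union has length $\gg1$. Suppose that $x$ is joined to $y$ by a segment in one of these directions, of length at most a small multiple of $\min(1,Rr)$. Then $d(\phi x,y)\le r$ for the corresponding $\phi$.
\end{proof}

\subsection{The second moment}
From now on $y$ is not periodic, $n_0$ is large, and $\ell_n=2^nr_n$. Fix $A\ge9/\kappa$, with $\kappa$ as in Proposition \ref{prop:arith}. Call $n$ \emph{resonant} if $K=\Q$ and
$$
p(y)=z_n+\xi_n,\qquad z_n\in\Tbb\text{ of order }q_n\le n^A,\qquad\xi_n\in\R^2,\quad|\xi_n|\le n^A2^{-n}.
$$
For $n\ge n_0$ this determines $z_n$ and $\xi_n$.

Replace $r_n$ by $\min(r_n,2^{-n})$ and discard the indices with $\ell_n<1/n$. After discarding further indices, we may assume that
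$$
1/n\le\ell_n\le1,\qquad 1/4\le\sum_{n\in J}\ell_n^2\le2,
$$
and that either all $n\in J$ are resonant or none is.

Choose $c_0>0$ so that $S_n:=\{\phi:c_02^n\le\|\phi\|\le2^n\}$ has $\asymp4^n$ elements. We will find functions $0\le F_n\le\sum_{\phi\in S_n}\one_{\phi B_n}$ such that
\begin{equation}\label{eq:goal}
\int F_n\,d\mu\gg\ell_n^2,\qquad\sum_{\substack{n,m\in J\\ n\le m}}\int F_nF_m\,d\mu\ll1 .
\end{equation}
By Cauchy--Schwarz, $\sum F_n$ is then positive on a set of measure $\gg1$. This will prove Proposition \ref{prop:union}.

Fix $n\le m$ in $J$. For $\E\subset\A$, let $I(\E)$ be the sum of $\mu(\phi B_n\cap\phi'B_m)$ over the pairs $(\phi,\phi')\in S_n\times S_m$ with $\chi:=\phi^{-1}\phi'\in\E$. Every such $\chi$ satisfies $T/2<\|\chi\|\le T$ for one of the $O(n)$ powers of two $T\ge 1$ with $c_02^{m-n}\le T\le2^{m+n}$. For such $T$ put
$$
r=r_n,\qquad r'=\max(r_m,r_n/T),\qquad\rho=\sqrt{Trr'} .
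$$
Then $r'\le r\le Tr'$, $r'\ll2^{-m}$ and $\rho\le1$.

By Lemma \ref{lem:count}(c), each $\chi$ comes from $O(2^{n+m}/T)$ pairs. By Lemma \ref{lem:tubes}(b), each pair contributes $O(\min(r_nr_m/T,r_m^2))$. Hence
\begin{equation}\label{eq:I}
I(\E)\ll\ell_n\ell_m\sum_T\frac{r_m}{r'}\cdot\frac{|\E\cap(\A_T\setminus\A_{T/2})|}{T^2}.
\end{equation}
Call $\E$ \emph{sparse} if $|\E\cap\A_T|\ll T^2(\rho^2+T^{-\kappa}+m^{-3})$ for all these $T$. In that case, since $m^{-2}\le\ell_n\ell_m$,
\begin{equation}\label{eq:sparse}
I(\E)\ll\ell_n^2\ell_m^2+2^{-\kappa(m-n)}\ell_n\ell_m .
\end{equation}
The sum of the right side over all $n\le m$ in $J$ is $O(1)$.

\subsection{Non-resonant indices}
If no index is resonant, take $F_n=\sum_{\phi\in S_n}\one_{\phi B_n}$. Then \eqref{eq:goal} follows from \eqref{eq:sparse} and the next lemma.

\begin{lem}
If $m$ is not resonant, then $\E:=\{\chi:\chi B_m\cap B_n\ne\emptyset\}$ is sparse.
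\end{lem}

\begin{proof}
Apply Lemma \ref{lem:factor} with $t=\rho/r\in[1,\sqrt T]$, and put $\rho_j=T_jr'=C_02^{-j}\rho$. Let $\tau\in\Pc_j$ and $\chi'\in\A_{T_j}$. If $\tau\chi'\in\E$, then $\chi'y$ is within $\rho_j$ of $\tau^{-1}B_n$. By Lemma \ref{lem:tubes}(a), the point $\chi'y$ lies in one of $O(4^j)$ balls of radius $2\rho_j$ determined by $\tau$. Therefore
$$
|\E\cap\A_T|\ll T^2\sum_j2^{-j}\min\big(1,4^j\Theta(T_j,2\rho_j)\big).
$$
Proposition \ref{prop:nonarith}, or Proposition \ref{prop:arith} with $R=2^m$ and $Q=m^A$, gives $\Theta(T_j,2\rho_j)\ll\rho_j^2+T_j^{-\kappa}+m^{-9}$. So $4^j\Theta(T_j,2\rho_j)\ll\rho^2+8^j\theta$, where $\theta=T^{-\kappa/2}+m^{-9}$. The sum over $j$ is thus $O(\rho^2+\theta^{1/3})$.
\end{proof}

\subsection{Resonant indices}
Now suppose that all indices are resonant. For $n\le m$ write $z=z_m$, $\xi=\xi_m$ and $q=q_m$. Let $\E'$ be the set of $\chi\in\A$ for which there are vectors $v\in B(\xi,r_n)$ and $v'\in B(\xi,r_m)$ with
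$$
D\chi(z+v')=z+v\ \text{ in }\Tbb,\qquad\chi v'\ne v\ \text{ in }\R^2 .
$$

\begin{lem}\label{lem:noncentral}
The set $\E'$ is sparse.
\end{lem}

\begin{proof}
Put $Q=m^{A+1}$, so that $q\le Q$ and $|\xi|\le Qr'$. For $\chi\in\E'\cap\A_T$, the vector $b=v-\chi v'$ is a nonzero element of $q^{-1}\Lambda$, and $D\chi\,z=z+b$. Hence $1/q\ll|b|\ll TQ2^{-m}$. We may therefore assume that $T\gg2^mQ^{-2}$, so that any fixed power of $Q$ is $T^{o(1)}$.

Put $R_1=\rho/r'$ and $R_2=\rho/r$. Then $R_1R_2=T$ and $R_1\ge R_2\ge1$. By Lemma \ref{lem:linear}(a), the set of $g\in G$ with $\|g\|\ll R_2$ and $\|gD\chi\|\ll R_1$ has volume $\gg1$. For such $g$,
$$
|gb+g\chi\xi-g\xi|=|g(v-\xi)-g\chi(v'-\xi)|\ll\rho .
$$
Write $g=h\gamma_2$, with $\gamma_2\in\hG$ and $h$ in a standard fundamental domain $\mathcal F$ for $G/\hG$. Put $\gamma_1=\gamma_2D\chi$ and rename $\gamma_2b$ as $b$. We obtain
$$
|\E'\cap\A_T|\ll\int_{\mathcal F}N(h)\,dh .
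$$
Here $N(h)$ counts the pairs $(\gamma_1,\gamma_2)\in\hG^2$ such that, for some nonzero $b\in q^{-1}\Lambda$ with $\gamma_1z=\gamma_2z+b$, the matrices $g_i=h\gamma_i$ satisfy
\begin{equation}\label{eq:pair}
\|g_1\|\le CR_1,\qquad\|g_2\|\le CR_2,\qquad|hb+g_1\xi-g_2\xi|\le C\rho .
\end{equation}

Let $L$ be a small power of $T$. The part of $\mathcal F$ where $\|h\|>L$ has volume $O(L^{-2})$, so by Lemma \ref{lem:count}(a) it contributes $O(T^2L^{-2})$. Suppose that $\|h\|\le L$. Then \eqref{eq:pair} forces $|b|\ll LQ$, which leaves $(LQ)^{O(1)}$ choices of $b$. For each $b$ we replace the sums over $\gamma_1$ and $\gamma_2$, in that order, by integrals.

Since $R_i|\xi|\le Q\rho$, multiplying $g_i$ on both sides by elements of $U_{1/Q}$ only changes the constant $C$ in \eqref{eq:pair}. So for fixed $\gamma_2$ we can count the $\gamma_1$ by Proposition \ref{prop:gaps}(c), noting that $R_1\ge\sqrt T$. For fixed $g_1$ we then count the $\gamma_2$ as follows.
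\begin{itemize}
\item If $|\xi|>r$, then $R_2\ge\sqrt{T/Q}$, and we use Proposition \ref{prop:gaps}(c) for the point of order $1$.
\item If $|\xi|\le r$, then $R_2|\xi|\le\rho$. Multiplying $g_2$ on the right by a fixed small neighborhood $U$ of $I$ then only changes $C$. The sets $h\gamma_2U$ are disjoint, so the count is bounded by a multiple of the volume.
\end{itemize}
With a larger $C$, the result is
$$
N(h)\ll q^{-2}\sum_{0\ne b\in q^{-1}\Lambda}(\vol\times\vol)\{(g_1,g_2):\eqref{eq:pair}\text{ holds}\}+(LQ)^{O(1)}T^{2-\kappa}.
$$
Siegel's formula \cite{Si} states that $\int_{\mathcal F}\sum_{0\ne b\in\Lambda}f(hb)\,dh$ is a constant multiple of $\int_{\R^2}f$. So for fixed $g_1,g_2$, the integral over $h$ of the number of $b$ satisfying \eqref{eq:pair} is $O(q^2\rho^2)$. The first term therefore contributes $O(T^2\rho^2)$. If $L$ is a small enough power of $T$, the other contributions save a power of $T$.
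\end{proof}

The remaining overlaps occur near the orbit of $z$, where many tubes pass through one point. We remove these parts of the tubes. For $x\in B_n$ write $p(x)=z_n+v_n(x)$ with $v_n(x)\in B(\xi_n,r_n)$. Define
$$
B_{n,\phi}:=\{x\in B_n:|\phi\,v_n(x)|\ge c_12^n(|\xi_n|+r_n)\},\qquad F_n:=\sum_{\phi\in S_n}\one_{\phi B_{n,\phi}} .
$$
The mean of $(|\xi_n|+r_n)/|v|$ over $v\in B(\xi_n,r_n)$ is $O(1)$. So by Lemma \ref{lem:count}(b), the total area removed is $O(c_1\ell_n^2)$. Fix $c_1>0$ small enough that $\int F_n\gg\ell_n^2$.

Let $\E''$ be the set of $\chi=\phi^{-1}\phi'\notin\E'$, with $(\phi,\phi')\in S_n\times S_m$, such that $\phi x=\phi'x'$ for some $x\in B_{n,\phi}$ and $x'\in B_{m,\phi'}$. Then $\int F_nF_m\le I(\E')+I(\E'')$. For $\chi\in\E''$, write $p(x)=z+v$ with $v\in B(\xi,r_n)$, and put $v'=v_m(x')$. Since $\chi\notin\E'$, we have $\phi v=\phi'v'$ and $D\chi\,z=z$. In particular,
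\begin{equation}\label{eq:central}
c_12^m|\xi|\le|\phi'v'|=|\phi v|\le2^n|\xi|+\ell_n .
\end{equation}
Let $k_{nm}\ll n$ be the number of nonzero terms in \eqref{eq:I} for $\E''$. Proposition \ref{prop:gaps}(c) bounds each term by $O(q^{-2}+T^{-\kappa})$. In view of Lemma \ref{lem:noncentral} and \eqref{eq:sparse}, it remains to prove that
\begin{equation}\label{eq:last}
\sum_{n\le m}\ell_n\ell_m\,k_{nm}\,q_m^{-2}\ll1 .
\end{equation}

Call $m$ \emph{inner} if $|\xi_m|\le r_m$, and \emph{outer} otherwise. Fix a point $z$ of order $q$. We need two bounds for the indices $m$ with $z_m=z$.

First, there are $O(q^2)$ inner ones. Indeed, the smallest of their balls contains a preimage of $z$. This preimage lies in all of their balls, and its orbit has at most $q^2\deg p$ points. By Cauchy--Schwarz,
\begin{equation}\label{eq:inner}
\Big(\sum_{z_m=z,\ m\text{ inner}}\ell_m\Big)^2\ll q^2\sum_{z_m=z}\ell_m^2 .
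\end{equation}
Second, fix $n$ and a large constant $C$. If $m\ge n+C$ is outer and $k_{nm}\ne0$, then \eqref{eq:central} gives $\ell_m<2^m|\xi|\ll\ell_n$. Summing a geometric series over these $m$, we get
\begin{equation}\label{eq:outer}
\sum_m\ell_m\ll\ell_n .
\end{equation}

Consider the terms of \eqref{eq:last} with $z_n=z_m$. Here $v=v_n(x)$, so Lemma \ref{lem:linear}(b) gives $\|\chi\|\ll2^{m-n}$ for $\chi\in\E''$. Hence $k_{nm}\ll1$. The terms with $m<n+C$ sum to $O(\sum\ell_n^2)$. So do the other terms with $m$ outer, by \eqref{eq:outer}. If $m$ is inner then so is $n$, and these terms sum to $O(\sum\ell_n^2)$ by \eqref{eq:inner}.

Finally, suppose that $n<m$ and $z_n\ne z_m$. Then $(q_nq_m)^{-1}\ll|\xi_n|+|\xi_m|\ll n^A2^{-n}$, so $q_m\ge2^{n/2}\ge2q_n$. Thus the orders of the distinct points $z_m$ grow at least geometrically, and a point $z=z_m$ of order $q$ is paired only with indices $n\le2\log_2q$. For each such $n$, the sum of $\ell_m$ over the $m\ge n$ with $z_m=z$ and $k_{nm}\ne0$ is $O(q)$, by \eqref{eq:inner} and \eqref{eq:outer}. These terms therefore total $\ll\sum_zq^{-1}(\log q)^2\ll1$.

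This proves \eqref{eq:last}, and with it \eqref{eq:goal} and Proposition \ref{prop:union}. \qed

\section{Shrinking targets: proofs of the main results}\label{sec:proofs}

An affine map with hyperbolic derivative is pseudo-Anosov, and hence ergodic \cite{FLP}. So $H$ acts ergodically whenever $DH$ is non-elementary. We also use a simple remark: if $x$ is not in the countable set $\A y$ and $\phi_nx\to y$, then infinitely many of the $\phi_n$ are distinct.

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
For $\alpha>\delta(H)$, apply the Borel--Cantelli lemma to the sets $\phi^{-1}B(y,\|\phi\|^{-\alpha})$.

If $0<\alpha<\alpha'$, then $H\cdot W_H(y,t^{-\alpha'})\subset W_H(y,t^{-\alpha})$. So by ergodicity it suffices to show that $W_H(y,t^{-\alpha})$ has positive measure for each $0<\alpha<\delta(H)$. Fix $\alpha<s<s'<\delta(H)$. By Lemma \ref{lem:count}(a), we have $s<1$.

We first build a free semigroup, in the manner of Bishop and Jones \cite{BJ}. We claim that there are $c,C>0$ such that, for some arbitrarily large $\lambda$, there are a closed arc $I\subsetneq\mathbb P^1(\R)$ with nonempty interior and a set $F\subset H$ of $k=\lfloor\lambda^{2s}\rfloor$ elements with these properties:
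\begin{itemize}
\item $\|\phi\|\le C\lambda$ and $|\phi v|\ge c\lambda|v|$ for $\phi\in F$ and $[v]\in I$;
\item the arcs $\phi I$, $\phi\in F$, are pairwise disjoint and contained in $I$.
\end{itemize}
Let $M$ be a matrix of rank one and norm one. Since $DH$ fixes no line, there is $\eta\in DH$ with $\eta\operatorname{Im}M\ne\ker M$. Choose $I$ to contain $\eta\operatorname{Im}M$ in its interior and to avoid $\ker M$. All $M'$ in a neighborhood of $M$ then satisfy $\eta M'I\subset I$, and $|\eta M'v|\gg|v|$ for $[v]\in I$. Finitely many such neighborhoods contain $\gamma/\|\gamma\|$ for all $\gamma\in G$ of large norm.

For some arbitrarily large $\lambda$, at least $\lambda^{2s'}$ elements $\gamma\in DH$ have norm in $[\lambda,2\lambda]$. A fixed proportion of them belong to a single neighborhood. If two of the resulting arcs $\eta\gamma I$ and $\eta\gamma'I$ meet, then $\|\gamma^{-1}\gamma'\|\ll1$ by Lemma \ref{lem:linear}(b). So each arc meets $O(1)$ others, and we can select $k$ disjoint ones. Lifting the corresponding $\eta\gamma$ to $H$ proves the claim.

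Fix $\lambda$ so large that $k\ge2$ and $(C\lambda)^{2\alpha}\le k\le(c\lambda)^2/2$. Constants may now depend on $F$. Let $v$ be a unit vector whose direction is interior to $I$. A word $\phi$ of length $j$ in $F$ has norm at least $(c\lambda)^j$. Also $|\phi v|\gg\|\phi\|$, because $D\phi$ or $-D\phi$ has non-negative entries in a basis spanning a cone over $I$. If $\phi,\phi'$ are words of length $j$ with different leftmost letters, then the directions of $\phi v$ and $\phi'v$ are uniformly separated. Hence
$$
\|\phi^{-1}\phi'\|\ge|\phi v\wedge\phi'v|\gg\|\phi\|\,\|\phi'\| .
$$
For $B=B(y,r)$, Lemma \ref{lem:tubes}(b) now gives $\mu(\phi B\cap\phi'B)\ll r^2\big(r^2+(c\lambda)^{-2j}\big)$.

Take $r=k^{-n/2}$, and let $f$ be the sum of $\one_{\phi B}$ over the words of length $n$. Then $\int f\asymp1$. At most $k^{n+j}$ pairs of words have a longest common prefix of length $n-j$. Cancelling that prefix, we find
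$$
\int f^2\ll k^nr^2+\sum_{j=1}^nk^{n+j}r^2\big(r^2+(c\lambda)^{-2j}\big)\le1+\sum_{j=1}^n\big(k^{j-n}+2^{-j}\big)\ll1 .
$$
By Cauchy--Schwarz, the set $E_n:=\{f>0\}$ has measure $\gg1$. So $\limsup E_n$ has positive measure. For $x\in E_n$ there is $\phi\in H$ with $\|\phi\|\le(C\lambda)^n$ and
$$
d(\phi x,y)\le k^{-n/2}\le\|\phi\|^{-\alpha}.
$$
Hence $\limsup E_n\setminus\A y\subset W_H(y,t^{-\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We return to the notation $B_n$, $\ell_n$ of the introduction, and write $S=S(y,\psi)$.

(1) By Theorem \ref{thm:exponent} we may assume that $\psi\to0$. Fix $k\ge0$. Since $S=\infty$, there are finite admissible sets $J$ with $\min J$ arbitrarily large and $\sum_J\ell_n^2\ge4^k$. Apply Proposition \ref{prop:union} with the indices shifted by $k$. It shows that
$$
W_k:=\limsup_n\A_{2^{n-k}}B_n
$$
has measure at least $c$, where $c$ does not depend on $k$. The sets $W_k$ decrease, and $\phi W_{k+l}\subset W_k$ when $\|\phi\|\le2^l$. So $\bigcap W_k$ is invariant and has positive measure, and by ergodicity it has full measure. Finally, $W_0\setminus\A y\subset W(y,\psi)$.

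For the other two parts, note that singletons are admissible. Hence $\ell_n$ is bounded and $\psi\to0$. Put $E_n=\A_{2^{n+1}}B_n$. Then $W(y,\psi)\subset\limsup E_n$ and $\mu(E_n)\ll\ell_n^2$. Moreover,
\begin{equation}\label{eq:bush}
\text{if }z\in B_n,\text{ then $E_n$ lies within $4\ell_n$ of }\A z .
\end{equation}

(3) The upper bound follows from \eqref{eq:bush} with $z=y$. The lower bound follows from Lemma \ref{lem:periodic} and the inclusion $W_0\setminus\A y\subset W(y,\psi)$.

(2) Let $N_n=\min_{z\in B_n}|\A z|$, which may be infinite. The points with $|\A z|\le N$ are all fixed by one pseudo-Anosov map, so they are finite in number. Thus $N_n\to\infty$. Every infinite set of indices therefore has an infinite admissible subset, and it follows that $\ell_n\to0$.

For $k\ge1$ let $I_k$ be the finite set $\{n:2^k\le N_n<2^{k+1}\}$. Let $J_k$ consist of the $\min(|I_k|,2^{k-1})$ indices in $I_k$ with the largest $\ell_n$, and let $J_\infty=\{n:N_n=\infty\}$. The union $J$ of $J_\infty$ and all the $J_k$ is admissible. Indeed, if $2^k\le|\A z|<2^{k+1}$, $n\in J$ and $z\in B_n$, then $n$ lies in $J_1\cup\dots\cup J_k$, which has fewer than $2^k$ elements. Hence $\sum_J\ell_n^2<\infty$.

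If $I_k\neq\emptyset$, then some $z$ with $|\A z|<2^{k+1}$ lies in all the balls $B_n$, $n\in I_k$. If $I_k\ne J_k$, then by \eqref{eq:bush} the union of the $E_n$ with $n\in I_k\setminus J_k$ has measure $O(2^k\min_{J_k}\ell_n^2)$. So in all cases
$$
\mu\Big(\bigcup_{n\in I_k}E_n\Big)\ll\sum_{n\in J_k}\ell_n^2 .
$$
Apply the Borel--Cantelli lemma to these unions and to the sets $E_n$, $n\in J_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:khintchine}]
The integral converges if and only if $\sum\ell_n^2$ does. In that case $W(y,\psi)$ is null, since $\mu(E_n)\ll\ell_n^2$.

Assume (ii), so that $y$ is not periodic. By Theorem \ref{thm:criterion}(1), it suffices to show that $S<\infty$ implies $\sum\ell_n^2<\infty$. If $S<\infty$, then $\psi(2^n)\le2^{-n}$ for large $n$, as shown above. By (ii) there is an integer $k$ with $N_n\ge n/k$ for large $n$. So each residue class mod $k$ becomes admissible after removing finitely many indices. Hence $\sum\ell_n^2<\infty$.

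Now suppose that (ii) fails, and put $m_0=0$. We can choose periodic points $z_i$ and integers $m_i\ge\max(2m_{i-1},2^i|\A z_i|)$ with $d(y,z_i)\le4^{-m_i}$. Take a non-increasing $\psi$ with $\ell_n=m_i^{-1/2}$ for $m_{i-1}<n\le m_i$. Then $\sum\ell_n^2=\infty$ and $\ell_n\to0$. The point $z_i$ lies in $B_n$ for all $n\le m_i$, so
$$
S\le\sum_i|\A z_i|/m_i\le1 .
$$
By parts (2) and (3) of Theorem \ref{thm:criterion}, the set $W(y,\psi)$ is null. So (i) fails.
\end{proof}

\appendix

\section{From a spectral gap to a counting bound}\label{app}

We use Nevo's spectral transfer principle, combined with the Kunze--Stein inequality \cite{Ne}, \cite[Chapter 5]{GN}. It states that if a unitary representation $\pi$ of $G$ has no almost invariant vectors, then there is $\kappa>0$ such that
\begin{equation}\label{eq:nevo}
\Big\|\int_\Omega\pi(g)\,dg\Big\|\ll\vol(\Omega)^{1-\kappa}\qquad\text{for all bounded Borel sets }\Omega\subset G .
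\end{equation}
The constants are uniform over any family whose direct sum has no almost invariant vectors.

Let $\Delta$ be $\A$ or $\hG$; in the second case $D$ denotes the inclusion. Let $\Delta$ act on a measure space $(Z,\nu)$ preserving $\nu$, and put $Y=(G\times Z)/\Delta$. Let $\pi$ be the representation of $G$ on $L^2(Y)$ if $\nu(Z)=\infty$, and on the mean-zero functions otherwise. The following is the usual unfolding argument; compare \cite{GN}.

\begin{lem}\label{lem:transfer}
Suppose that $\pi$ satisfies \eqref{eq:nevo}. Let $h\in G$ and $0<\epsilon\le1$. Let $\Omega\subset G$ be bounded, and put $\Omega^+=U_\epsilon\Omega U_\epsilon$. For non-negative $f,f'\in L^1(Z)\cap L^2(Z)$,
$$
\sum_{\phi\in\Delta:\ hD\phi\in\Omega}\int(f'\circ\phi)f\,d\nu\ll\vol(\Omega^+)\frac{\|f\|_1\|f'\|_1}{\nu(Z)}+\epsilon^{-3}\|h\|^2\vol(\Omega^+)^{1-\kappa}\|f\|_2\|f'\|_2 .
$$
\end{lem}

\begin{proof}
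Let $b=\one_{U_\epsilon}/\vol(U_\epsilon)$, and define functions on $Y$ by
$$
F[g,z]=\sum_\phi b(gD\phi)f(\phi^{-1}z),\qquad F'[g,z]=\sum_\phi b(gD\phi\,h^{-1})f'(\phi^{-1}z).
$$
Their integrals are $\|f\|_1$ and $\|f'\|_1$. Only $O(\|h\|^4)$ elements $\phi$ satisfy $hD\phi\,h^{-1}\in U_\epsilon U_\epsilon$. Hence $\|F'\|_2^2\ll\epsilon^{-3}\|h\|^4\|f'\|_2^2$, and likewise $\|F\|_2^2\ll\epsilon^{-3}\|f\|_2^2$. Unfolding gives
$$
\int_{\Omega^+}\int_YF'(g\zeta)F(\zeta)\,d\zeta\,dg=\sum_\phi\Big(\int_G\int_{\Omega^+}b(u)\,b\big(gu(hD\phi)^{-1}\big)\,dg\,du\Big)\int(f'\circ\phi)f\,d\nu .
$$
The factor in parentheses is non-negative, and it equals $1$ when $hD\phi\in\Omega$. To bound the left side, split off the means of $F$ and $F'$ if $\nu(Z)<\infty$, and apply \eqref{eq:nevo}.
\end{proof}

\end{document}
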